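\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\GF}{\ensuremath{\mathsf{GF}}}
\newcommand{\CGF}{\ensuremath{\mathsf{CGF}}}
\newcommand{\UCQ}{\ensuremath{\mathsf{UCQ}}}
\newcommand{\fin}{\models_{\mathrm{fin}}}
\newcommand{\runin}[1]{\medskip\noindent\emph{#1}\ }

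\title{Finite Controllability of the Guarded Fragment:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'ar\'any, Gottlob and Otto proved that a union of conjunctive queries that
holds in all finite models of a guarded sentence holds in all of its models,
and they bounded the size of counter-models. Their main tool is a theorem on
weakly $N$-acyclic covers of hypergraphs. We give a short, self-contained proof
of both results. It iterates one operation on digraphs, which turns cliques
into vertices, and it eliminates one query variable per iteration. We obtain
(i)~finite controllability for the guarded and the clique-guarded fragment,
with counter-models of size $2^{|\varphi|\,2^{O(|q|)}}$ for guarded $\varphi$
over a fixed signature;
(ii)~conformal, weakly $N$-acyclic covers of size $n^{w^{O(N)}}$ for
hypergraphs with $n$ vertices and width $w$;
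(iii)~conformal covers of size $n^w2^{w^{O(1)}}$.
All three bounds improve on the original ones.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}

In the \emph{guarded fragment} \GF{} of Andr\'eka, van Benthem and
N\'emeti~\cite{ABN98}, every quantifier ranges over the tuples that satisfy some
atom. Gr\"adel~\cite{Gr99} derived the finite model property of \GF{} from
Herwig's theorem on extending partial isomorphisms~\cite{Her95}, and
Hodkinson~\cite{Hod02} extended it to the \emph{clique-guarded fragment}
\CGF~\cite{Gr99b}. Applications to databases and description logics call for
more: the finite model should also falsify a given conjunctive query, which need
not be guarded. B\'ar\'any, Gottlob and Otto~\cite{BGO14} showed that this can
be achieved. The purpose of this paper is to give a simpler proof of their
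theorem.

\subsection{The problems}\mbox{}

\runin{Finite controllability.}
Let $\varphi$ be a guarded sentence and $q$ a union of Boolean conjunctive
queries (\UCQ). We write $\varphi\fin q$ if $q$ holds in all finite models of
$\varphi$. The first task is to show that this implies $\varphi\models q$. In
other words, $\varphi\wedge\neg q$ should have a finite model whenever it has a
model, and we want a bound on the size of that model.

\runin{Hypergraph covers.}
The tree unravelling of a hypergraph $\fA$ looks like $\fA$ on every hyperedge
and has no cycles, but it is usually infinite. The second task is to find a
small finite substitute: a cover of $\fA$ in which every configuration of at
most $N$ elements projects to $\fA$ by way of something acyclic. Such a cover is
called weakly $N$-acyclic.

\subsection{Earlier proofs}

For inclusion dependencies, finite controllability was left open by Johnson and
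Klug~\cite{JK84} and proved by Rosati~\cite{Ros11}. His finite chase names
elements by terms of bounded depth, and it gives each new term an index that
does not occur in its arguments. The \emph{Rosati cover} of~\cite{BGO14} adapts
this to arbitrary guarded bisimulation types. Its hyperedges are generated by
derivations, and most of the work lies in analysing them. Conformality is proved
by replaying one derivation from the starting point of another
\cite[Section~3.4]{BGO14}. Weak acyclicity is proved by inserting chords along a
chain of about $N^2/2$ projections \cite[Section~3.5]{BGO14}. To reach the
logical statement, the query is then replaced by a disjunction of acyclic
queries, and the sentence by a normal form and a bisimulation invariant.

Gogacz and Marcinkowski~\cite{GM13} approximate the chase by quotients that
remember boundedly many generations of ancestors. Their target is sticky rules,
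and they note that the method also gives an easier proof for guarded
tuple-generating dependencies. For the finite model property of \GF{} without
queries there are two simplified proofs: a streamlined version of the Rosati
cover in Pratt-Hartmann's book~\cite{PH23}, and a probabilistic argument by
Fiuk~\cite{Fiu26}. Conformal covers were introduced by Hodkinson and
Otto~\cite{HO03}. Otto~\cite{Ott12} achieves a stronger form of acyclicity by
means of groups, without comparable size bounds.

\subsection{Summary of results}\mbox{}

\runin{Finite controllability.}
The two guarded fragments are treated together.

\begin{thm}\label{thm:fc}
Let $\varphi$ be a sentence of \GF{} or \CGF{}, and let $w\ge2$ bound the number
of free variables of its subformulas and the arities of its relation symbols.
Let $q$ be a \UCQ{} with $d$ disjuncts, each of length at most $h$. If
$\varphi\wedge\neg q$ is satisfiable, then it has a model with at most
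\[
   2^{(|\varphi|+d)\,w^{O(w+h)}}
\]
elements. In particular, $\varphi\models q\iff\varphi\fin q$.
\end{thm}

This contains Theorem~1.2 of~\cite{BGO14}, including the refined bound given in
Section~4 of that paper. The bounds are compared in Section~\ref{sec:bounds}.

\runin{Hypergraph covers.}
The same construction gives the main technical result of~\cite{BGO14}, which is
Theorem~1.4 there.

\begin{thm}\label{thm:cover}
Let $N\ge2$, and let $\fA$ be a finite hypergraph or relational structure of
width~$w$. Then $\fA$ has a conformal, weakly $N$-acyclic cover with at most
$|A|^{w^{O(N)}}$ elements. For fixed $w$ and $N$ it can be computed in
polynomial time.
\end{thm}

In~\cite{BGO14} the size is $|A|^{w^{O(N^2)}}$, and conformality is asserted for
cliques of at most $N$ elements, hence for all cliques when $N>w$. If only
conformality is wanted, the first stage of our construction suffices.

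\begin{cor}\label{cor:conformal}
Every finite hypergraph $\fA$ of width $w$ has a conformal cover with at most
$|A|^w\,2^{w^{O(1)}}$ elements.
\end{cor}

The complexity and canonisation results of~\cite{BGO14} are not revisited here.

\runin{The method.}
We start with a digraph that has no short directed cycles, but in which any $w$
vertices have a common out-neighbour. We then repeatedly form a new digraph whose
vertices are the cliques of the old one, labelled by atomic types. Three things
make the argument short.
\begin{itemize}[leftmargin=2em]
\item \emph{All} cliques are admitted at every stage. So conformality comes with
the definition, and there are no derivations to analyse.
\item A set of at most $N$ vertices contains a sink, and the neighbours of the
sink within the set project into a single clique. Eliminating sinks gives a tree
decomposition directly, in $N$ steps.
\item The types are read off an arbitrary model of $\varphi\wedge\neg q$. No
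query rewriting, tree model property or prior finite model property is needed.
\end{itemize}

\runin{Sources of the ideas.}
The construction descends from~\cite{Ros11,BGO14}. Unfolded, our vertices are
terms of bounded depth, and our projections are truncations.
Lemma~\ref{lem:digraph} is Rosati's fresh-index device with the types removed.
The use of a predecessor relation without short cycles, and of projections that
create guards, comes from~\cite{BGO14}. Digraphs as in Lemma~\ref{lem:digraph},
with the arcs reversed, were obtained by Anbalagan et al.~\cite{AHL15} from a
theorem in additive number theory. For $w=2$ our operation is a variant of the
line digraph~\cite{HN60}. Variable elimination is standard, see~\cite{Dec99}. So
is the naming of subformulas by predicates~\cite{Gr99}, and an extension property
for a hereditary class of types is also the starting point of~\cite{Fiu26}. No
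result of these papers is used in the proofs.

\subsection*{Organisation}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:construction}
gives the construction and proves Theorem~\ref{thm:cover}.
Section~\ref{sec:fc} proves Theorem~\ref{thm:fc}.

%======================================================================
\section{Guarded logics, hypergraphs and queries}\label{sec:prelim}

Signatures are finite and relational, with symbols of positive arity. The
universe of $\fA$ is $A$, and $\fA|X$ is the substructure induced on a possibly
empty set $X\subseteq A$. An \emph{embedding} is an isomorphism onto an induced
substructure. A \emph{clique} of a graph is a possibly empty set of pairwise
adjacent vertices. The \emph{Gaifman graph} of a structure joins two distinct
elements if they occur together in a relational atom that holds in it.

\subsection{Guarded fragments}

Formulas of \GF{} are built from atoms, including equalities, by Boolean
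connectives and quantification $\exists\bar y\,(\alpha\wedge\chi)$. Here the
\emph{guard} $\alpha$ is an atom that contains all free variables of $\chi$.
Universal quantifiers are expressed by negation. In \CGF{} a guard may be any
positive Boolean combination of existentially quantified atoms that forces its
free variables to form a clique of the Gaifman graph. We regard a block of
quantifiers as one step in the formation of a formula, and we omit vacuous
quantifiers. The only property of either fragment that we use is this:
\begin{equation}\tag{G}\label{eq:G}
\parbox{0.85\textwidth}{for each subformula $\exists\bar y\,\theta$, the entries
of any tuple satisfying $\theta$ in any structure form a clique of the Gaifman
graph of that structure.}
\end{equation}
In a sentence of \GF{}, the free variables of each subformula occur together in
one atom. So in Theorem~\ref{thm:fc} one may then take for $w$ the maximal arity,
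or $2$ if that is larger.

\subsection{Hypergraphs, tree decompositions and covers}

We treat hypergraphs and relational structures together. A \emph{fact} is a
hyperedge in the first case and a true relational atom in the second. Its
\emph{support} is the set of elements that occur in it. Homomorphisms send facts
to facts, and $\fA|X$ keeps the facts supported within $X$. A set is
\emph{guarded} if it has at most one element or lies in the support of a fact.
The \emph{width} is the maximal size of a guarded set. We call $\fA$
\emph{conformal} if every clique of its Gaifman graph is guarded.

Let $\cE$ be a family of subsets of a finite set $V$. A \emph{tree
decomposition} of $(V,\cE)$ is a finite tree with a \emph{bag}
$\beta_u\subseteq V$ at each node $u$, such that every member of $\cE$ lies in a
bag and, for each $x\in V$, the nodes whose bags contain $x$ form a non-empty
subtree. A finite $\fA$ is \emph{acyclic} if its universe, with the supports of
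its facts, has a tree decomposition whose bags are guarded.

\begin{defi}\label{def:cover}
A homomorphism $\lambda\colon\fB\to\fA$ is a \emph{cover} if the following hold.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item For each guarded $X\subseteq B$, the set $\lambda[X]$ is guarded and
$\lambda$ restricts to an isomorphism $\fB|X\cong\fA|\lambda[X]$.
\item If $X\subseteq B$ and $Y\subseteq A$ are guarded and
$\lambda[X]\subseteq Y$, then $\lambda[X']=Y$ for some guarded $X'\supseteq X$.
\end{enumerate}
The cover is \emph{weakly $N$-acyclic} if, for every homomorphism
$\eta\colon\fQ\to\fB$ with $|Q|\le N$, there are an acyclic $\fT$ and
homomorphisms $f\colon\fQ\to\fT$ and $g\colon\fT\to\fA$ with
$\lambda\circ\eta=g\circ f$.
\end{defi}

This spells out \cite[Definition~2.3]{BGO14}. A cover is onto, by (C2) with
$X=\emptyset$. A guarded set $X$ is maximal exactly when $\lambda[X]$ is. The
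restrictions of $\lambda$ to maximal guarded sets form a guarded bisimulation:
the forth property is automatic, and the back property at $X$ for a set $Y$ is
(C2) applied to $X\cap\lambda^{-1}[Y]$.

\subsection{Conjunctive queries}

A \emph{Boolean conjunctive query} is the existential closure of a conjunction
of atoms, and a \UCQ{} is a finite disjunction of such queries. A
\emph{subquery} of a \UCQ{} is obtained by conjoining some of the atoms of one
disjunct and existentially quantifying some of their variables. A disjunct of
length at most $h$ has at most $h$ atoms and at most $h$ variables, so it
contributes at most $4^h$ subqueries.

%======================================================================
\section{The clique construction}\label{sec:construction}

Throughout this section we fix $w\ge2$, $N\ge3$ and a class $\cK$ of structures
over a signature~$\sigma$. We assume that the members of $\cK$ have at most $w$
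elements, that some member is non-empty, and that $\cK$ is closed under
isomorphism and induced substructures. Let $t$ bound the number of members of
$\cK$ on any one universe.

\begin{defi}\label{def:real}
A \emph{realisation} of $\cK$ is a finite $\sigma$-structure $\fB$ together with
a graph on $B$ such that the following hold.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item The support of every fact is a clique, and $\fB|X\in\cK$ for every clique
$X$.
\item Let $\fM\in\cK$. Every embedding into $\fB$ of an induced substructure of
$\fM$, whose image is a clique, extends to an embedding of $\fM$ whose image is a
clique.
\end{enumerate}
\end{defi}

A realisation is non-empty, by (R2) applied to the empty embedding. Both main
theorems will be read off the following statement.

\begin{thm}\label{thm:main}
There are realisations $\fB_0$ and $\fB_N$ of $\cK$ and a map
$\pi\colon B_N\to B_0$ with these properties.
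\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item For each clique $X$ of $\fB_N$, the set $\pi[X]$ is a clique and $\pi$
restricts to an isomorphism $\fB_N|X\cong\fB_0|\pi[X]$.
\item $|B_0|\le t\,2^{w^{2N+2}}$ and $|B_N|\le|B_0|^{w^N}$.
\item Let $|V|\le N$, and let $f\colon V\to B_N$ map every member of a family
$\cE$ of subsets of $V$ onto a clique. Then $(V,\cE)$ has a tree decomposition
in which $\pi\circ f$ maps every bag onto a clique.
\end{enumerate}
\end{thm}

\subsection{A digraph without short cycles}

Digraphs are finite. A \emph{short cycle} is a directed cycle of length at most
$N$, where loops and $2$-cycles count as cycles. The cliques of a digraph are
those of its underlying graph. Suppose that $G$ has no short cycles. We use three
immediate consequences.
\begin{itemize}[leftmargin=2em]
\item Every non-empty set of at most $N$ vertices contains a \emph{sink}, that
is, a vertex with no arc into the set.
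\item Since $N\ge3$, the arcs order each clique linearly. So a non-empty clique
has a unique \emph{top}, which receives an arc from each of its other vertices.
\item If $p\colon G'\to G$ preserves arcs, then $G'$ has no short cycles, and
$p$ maps each clique bijectively onto a clique.
\end{itemize}

\begin{lem}\label{lem:digraph}
There is a digraph $D$ without short cycles, with at most $2^{(N+1)w^{N+1}}$
vertices, in which every set of at most $w$ vertices has a common out-neighbour.
\end{lem}

\begin{proof}
Let $m=1+w+\dots+w^N\le w^{N+1}$. A vertex is a sequence $S=(S_0,\dots,S_N)$ of
subsets of $\{1,\dots,m\}$ such that $|S_i|\le w^i$ for all $i$, and $S_0$ is a
singleton disjoint from $S_1\cup\dots\cup S_N$. Put
\[
   S\to T \quad\iff\quad S_i\subseteq T_{i+1}\ \text{ for all } i<N .
\]
A cycle of length $\ell\le N$ through $S$ would give $S_0\subseteq S_\ell$, which
is excluded. Given a set $X$ of at most $w$ vertices, put
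$T_{i+1}=\bigcup_{S\in X}S_i$ for $i<N$. Then $|T_{i+1}|\le w^{i+1}$, and these
sets together contain at most $m-1$ numbers. Let $T_0$ consist of one unused
number. Then $T$ is a vertex, and $S\to T$ for all $S\in X$.
\end{proof}

\subsection{Complexes and their derivatives}

A \emph{complex} is a digraph $G$ without short cycles together with a non-empty
set $\cC\subseteq\cK$ of \emph{cells}. We require that the universe of each cell
is a clique of $G$, that induced substructures of cells are cells, and that cells
can be extended at the top:
\begin{equation}\tag{E}\label{eq:E}
\parbox{0.85\textwidth}{if $\fY$ is a cell and $\fE\in\cK$ extends $\fY$ by one
element, then there is a cell on a set $Y\cup\{v\}$, with top $v\notin Y$, that
is isomorphic to $\fE$ by a map fixing $Y$ pointwise.}
\end{equation}

The \emph{initial complex} is $D$, with all members of $\cK$ whose universe is a
clique of $D$ as its cells. It satisfies \eqref{eq:E}: take for $v$ a common
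out-neighbour of $Y$, and rename the new element of $\fE$ to~$v$. Cells of the
initial complex may contradict each other where they overlap. The next operation
removes these contradictions, and repeating it will give acyclicity.

\begin{defi}\label{def:derivative}
Let $(G,\cC)$ be a complex. For a non-empty cell $\fM$, let $p(\fM)$ be the top
of its universe $M$. The \emph{derivative} $(G',\cC')$ is defined as follows.
\begin{itemize}[leftmargin=2em]
\item The vertices of $G'$ are the non-empty cells, and
\[
  \fL\to\fM \quad\iff\quad
  p(\fL)\in M\setminus\{p(\fM)\}
  \ \text{ and }\ \fL|(L\cap M)=\fM|(L\cap M).
\]
Thus $p\colon G'\to G$ preserves arcs, and $G'$ has no short cycles.
\item The $\sigma$-structure $\fB'$ has the vertices of $G'$ as its elements. An
atom $R(\fL_1,\dots,\fL_r)$ holds in $\fB'$ if and only if
$\{\fL_1,\dots,\fL_r\}$ is a clique whose top, viewed as a structure, satisfies
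$R(p(\fL_1),\dots,p(\fL_r))$.
\item The members of $\cC'$ are the structures $\fB'|X$, where $X$ is a clique of
$G'$.
\end{itemize}
\end{defi}

The second item makes sense because of an observation that we shall use again:
\begin{equation}\tag{P}\label{eq:P}
   \text{$p$ maps the vertex $\fM$ and all its in-neighbours into the clique $M$
   of $G$.}
\end{equation}

\begin{lem}\label{lem:derivative}
Let $(G,\cC)$ be a complex.
\begin{enumerate}[label=(\alph*),leftmargin=3em]
\item If $X$ is a clique of $G'$ with top $\fM$, then $p$ embeds $\fB'|X$ in
$\fM$.
\item $(G',\cC')$ is a complex, and $\fB'$ with the underlying graph of $G'$ is a
realisation of $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $p$ is injective on $X$. Take a tuple of vertices from $X$, and let
$\fL$ be the top of its set of entries. By \eqref{eq:P}, the image of the tuple
lies in $L\cap M$. Since $\fL=\fM$ or $\fL\to\fM$, the two cells agree on
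$L\cap M$. So a relation holds of the tuple in $\fB'$ iff it holds of the image
in $\fL$, iff it holds of the image in $\fM$.

(b) By (a) we have $\cC'\subseteq\cK$, which gives (R1). It remains to prove
\eqref{eq:E} for $(G',\cC')$, since (R2) follows from \eqref{eq:E} by adding one
element at a time.

Let $X$ be a clique of $G'$, and let $\fE\in\cK$ extend $\fB'|X$ by one element.
By (a), $p$ maps $\fB'|X$ isomorphically onto a cell $\fY\in\cC$ with universe
$Y=p[X]$. (If $X$ is empty, $\fY$ is the empty cell.) By \eqref{eq:E} for
$(G,\cC)$ there is a cell $\fZ$ on $Z=Y\cup\{v\}$ with top $v\notin Y$, and an
isomorphism $\fE\cong\fZ$ that agrees with $p$ on $X$.

We claim that $\fL\to\fZ$ for each $\fL\in X$. First,
$p(\fL)\in Y=Z\setminus\{p(\fZ)\}$. In particular $p(\fL)\to v$, and so
$v\notin L$, because $p(\fL)$ is the top of $L$. Let $\fM$ be the top of $X$.
Then
\[
    L\cap Z\;=\;L\cap Y\;\subseteq\;L\cap M .
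\]
On this set $\fL$ agrees with $\fM$, as $\fL=\fM$ or $\fL\to\fM$. Also $\fM$
agrees with $\fZ$ there, as both induce $\fY$ on $Y$. This proves the claim.

Hence $\fZ\notin X$, and $X\cup\{\fZ\}$ is a clique with top $\fZ$. By (a), $p$
maps $\fB'|(X\cup\{\fZ\})$ isomorphically onto $\fZ$. So this structure is
isomorphic to $\fE$ by a map fixing $X$ pointwise.
\end{proof}

\subsection{Iteration and size}\label{sec:iteration}

Let $(G_0,\cC_0)$ be the derivative of the initial complex. For $1\le k\le N$,
let $(G_k,\cC_k)$ be the derivative of $(G_{k-1},\cC_{k-1})$.
Lemma~\ref{lem:derivative} provides realisations and maps
\[
  \fB_N\xrightarrow{\;p_N\;}\fB_{N-1}\longrightarrow\cdots\longrightarrow
  \fB_1\xrightarrow{\;p_1\;}\fB_0 .
\]
Put $\pi_0=\mathrm{id}$, $\pi_k=p_1\circ\dots\circ p_k$ and $\pi=\pi_N$.

The cells in $\cC_{k-1}$ are the substructures of $\fB_{k-1}$ induced on cliques.
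So by Lemma~\ref{lem:derivative}(a), each $p_k$ maps cliques isomorphically onto
cliques. This proves Theorem~\ref{thm:main}(i).

A set of size $n$ has at most $n^w$ non-empty subsets of size at most $w$. Each
subset of $D$ carries at most $t$ cells, and each subset of $B_{k-1}$ carries at
most one. Hence $|B_0|\le t\,|D|^w$ and $|B_k|\le|B_{k-1}|^w$. Since
$N+1\le w^N$, Theorem~\ref{thm:main}(ii) follows.

\subsection{Elimination of sinks}

The next lemma, with $k=N$, is Theorem~\ref{thm:main}(iii). It completes the
proof of that theorem.

\begin{lem}\label{lem:elim}
Let $|V|\le k\le N$, and let $f\colon V\to B_k$ map every member of a family
$\cE$ of subsets of $V$ onto a clique. Then $(V,\cE)$ has a tree decomposition in
which $\pi_k\circ f$ maps every bag onto a clique.
\end{lem}

\begin{proof}
We use induction on $k$. If $V$ is empty, one empty bag suffices. Otherwise
$k\ge1$. Choose $x\in V$ such that $f(x)$ is a sink of $f[V]$, and let $\beta$ be
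the union of $\{x\}$ and all members of $\cE$ that contain $x$. For $y\in\beta$,
the vertex $f(y)$ is equal or adjacent to $f(x)$. As $f(x)$ is a sink, this means
$f(y)=f(x)$ or $f(y)\to f(x)$. By \eqref{eq:P}, $p_k\circ f$ maps $\beta$ onto a
clique of $G_{k-1}$.

We may therefore apply the induction hypothesis to the set $V\setminus\{x\}$, the
restriction of $p_k\circ f$ to this set, and the family
\[
   \{E\in\cE : x\notin E\}\;\cup\;\{\beta\setminus\{x\}\}.
\]
Some bag of the resulting tree decomposition contains $\beta\setminus\{x\}$.
Attach to its node a new leaf with bag~$\beta$. This gives a tree decomposition
of $(V,\cE)$, and $\pi_k\circ f=\pi_{k-1}\circ p_k\circ f$ maps the new bag, like
the old ones, onto a clique.
\end{proof}

\subsection{Conformal and weakly $N$-acyclic covers}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If $\fA$ has width at most $1$, it is conformal and acyclic, and the identity is
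the required cover. So let $w\ge2$. We may also assume $N\ge3$.

Let $\sigma$ consist of a unary predicate $P_a$ for each $a\in A$, and view $A$
as a $\sigma$-structure in which $P_a=\{a\}$. Let $\cK$ consist of the isomorphic
copies of its substructures on sets that are guarded in $\fA$. We can take
$t=|A|^w$. Apply Theorem~\ref{thm:main}. By (R1), each element $b$ of $\fB_N$
satisfies exactly one predicate $P_a$, and we put $\lambda(b)=a$. Again by (R1),
$\lambda$ maps each clique bijectively onto a guarded set. Define $\hat\fA$ on
the universe $B_N$ as follows: a tuple, or in the case of hypergraphs a set, is a
fact of $\hat\fA$ if its support is a clique and its image under $\lambda$ is a
fact of $\fA$.

\runin{$\hat\fA$ is a conformal cover.}
By definition, $\lambda$ is a homomorphism, it is an isomorphism on each clique,
and each guarded set of $\hat\fA$ is a clique. By (R2), if $X$ is a clique and
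$Y\supseteq\lambda[X]$ is guarded, then $\lambda[X']=Y$ for some clique
$X'\supseteq X$. If $|X|\ge2$, we can take for $Y$ the support of a fact. Then
$X'$ is the support of a fact too, so $X$ is guarded. Thus the guarded sets of
$\hat\fA$ are exactly the cliques of $\fB_N$. This gives (C1) and (C2). It also
shows that the Gaifman graph of $\hat\fA$ is the graph of $\fB_N$, and that
$\hat\fA$ is conformal.

\runin{The cover is weakly $N$-acyclic.}
Let $\eta\colon\fQ\to\hat\fA$ be a homomorphism with $|Q|\le N$. Apply
Theorem~\ref{thm:main}(iii) to $\eta$ and the supports of the facts of $\fQ$, and
let $(\beta_u)$ be the resulting tree decomposition. The map $\pi$ preserves the
predicates $P_a$, and $\fB_0$ satisfies (R1). So each set
$(\lambda\circ\eta)[\beta_u]$ is guarded in $\fA$. Choose a maximal guarded set
$Y_u$ that contains it.

Form $\fT$ from disjoint copies of the $\fA|Y_u$ by identifying, for adjacent
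nodes $u,v$ and each $a\in Y_u\cap Y_v$, the two copies of $a$. The copies of the
sets $Y_u$ are guarded in $\fT$ and form a tree decomposition, so $\fT$ is
acyclic. Let $g\colon\fT\to\fA$ send each copy to its original. For $x\in Q$, let
$f(x)$ be the copy of $\lambda(\eta(x))$ at any node $u$ with $x\in\beta_u$.
These nodes form a subtree, so $f$ is well defined. Every fact of $\fQ$ is
supported in a bag, so $f$ is a homomorphism. Clearly $g\circ f=\lambda\circ\eta$.

\runin{Size and time.}
Since $|A|\ge2$, Theorem~\ref{thm:main}(ii) gives $|B_N|\le|A|^{w^{O(N)}}$. Each
fact of $\fA$ has at most $|B_N|^w$ preimages, so the bound keeps its form if
facts are counted as well. For fixed $w$ and $N$, the digraph $D$ is fixed and we
take $N+1$ derivatives. Each of them, like the final definition of $\hat\fA$, is
computed by running through the sets of at most $w$ vertices. This takes
polynomial time.
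\end{proof}

The proof that $\hat\fA$ is a conformal cover used only (R1) and (R2). Applied to
$\fB_0$, with $N=3$, it gives Corollary~\ref{cor:conformal}.

%======================================================================
\section{Finite controllability and the size of models}\label{sec:fc}

We now prove Theorem~\ref{thm:fc}. Let $\varphi$, $q$, $w$, $d$ and $h$ be as in
its statement, and let $\tau$ be the signature of $\varphi$. We may assume that
$q$ is over $\tau$: a disjunct that mentions another symbol is falsified by
interpreting that symbol as empty. Fix a possibly infinite model
$\fA\models\varphi\wedge\neg q$.

Let $\Phi$ consist of the subformulas of $\varphi$ and the subqueries of $q$. For
each $\psi(\bar x)\in\Phi$ that is not a sentence, expand $\fA$ by the relation
$R_\psi=\{\bar a:\fA\models\psi(\bar a)\}$. Call the expansion $\fA^+$ and its
signature~$\sigma$. Let $\cK$ consist of the isomorphic copies of the induced
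substructures of $\fA^+$ with at most $w$ elements. Apply Theorem~\ref{thm:main}
with $N=\max\{h,3\}$. We show that the $\tau$-reduct of $\fB_N$ is a model of
$\varphi\wedge\neg q$.

Let $\fB$ be any realisation of $\cK$. A \emph{chart} is an embedding of $\fB|X$
in $\fA^+$, where $X$ is a clique. By (R1), every clique has a chart. If
$\psi(\bar x)\in\Phi$ and $\bar b$ lies in the domains of two charts $e$ and $e'$,
then
\begin{equation}\tag{$*$}\label{eq:charts}
   \fA\models\psi(e\bar b)\iff\fA\models\psi(e'\bar b).
\end{equation}
This is trivial if $\psi$ is a sentence. Otherwise both sides say that
$\fB\models R_\psi(\bar b)$.

\subsection{The sentence}

\begin{lem}\label{lem:truth}
Every realisation $\fB$ of $\cK$ satisfies $\varphi$.
\end{lem}

\begin{proof}
We show by induction that, for every subformula $\psi(\bar x)$ of $\varphi$,
every chart $e$ and every tuple $\bar b$ in the domain of $e$,
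\[
    \fB\models\psi(\bar b)\iff\fA\models\psi(e\bar b).
\]
The lemma is the case $\psi=\varphi$, with the empty chart. Atoms and Boolean
connectives are immediate. Let $\psi(\bar x)=\exists\bar y\,\theta(\bar x,\bar y)$.
By restricting $e$, we may assume that its domain is the set of entries of
$\bar b$.

Suppose that $\fB\models\theta(\bar b,\bar c)$. By \eqref{eq:G} and (R1), the
entries of $\bar b\bar c$ form a clique. Let $e'$ be a chart on it. By induction
$\fA\models\theta(e'\bar b,e'\bar c)$. So $\fA\models\psi(e'\bar b)$, and
\eqref{eq:charts} gives $\fA\models\psi(e\bar b)$.

Conversely, suppose that $\fA\models\theta(e\bar b,\bar a)$. The set $M$ of
entries of $e\bar b$ and $\bar a$ has at most $w$ elements, so $\fA^+|M\in\cK$.
By (R2), $e^{-1}$ extends to an embedding $j$ of $\fA^+|M$ whose image is a
clique. The induction hypothesis for the chart $j^{-1}$ gives
$\fB\models\theta(\bar b,j\bar a)$.
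\end{proof}

\subsection{The query}

\begin{lem}\label{lem:query}
$\fB_N\models\neg q$.
\end{lem}

\begin{proof}
Suppose that an assignment $f\colon V\to B_N$ satisfies all atoms of some
disjunct of $q$, where $V$ is the set of variables of that disjunct. We show that
the disjunct holds in $\fA$, which is a contradiction.

We have $|V|\le N$, and by (R1) the variables of each atom are mapped onto a
clique. By Theorem~\ref{thm:main}(i), $\pi\circ f$ satisfies the same atoms in
$\fB_0$. By Theorem~\ref{thm:main}(iii), there is a tree decomposition
$(\beta_u)$ such that the variables of each atom lie in a bag and $\pi\circ f$
maps each bag onto a clique of $\fB_0$. Choose a chart $e_u$ on the image of
$\beta_u$, and define the assignment
\[
    a_u=e_u\circ\pi\circ f|_{\beta_u}\colon\ \beta_u\to A .
\]
Root the tree, and place each atom at a node whose bag contains its variables.
Let $\Gamma_u$ be the set of atoms placed at $u$ or below. We claim that $a_u$
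extends to an assignment that satisfies $\Gamma_u$ in $\fA$. At the root, this is
the required contradiction.

We argue from the leaves upwards. The atoms placed at $u$ hold under $a_u$,
because $e_u$ is an embedding. For a child $v$ of $u$, let $\psi_v$ be the
subquery obtained from $\bigwedge\Gamma_v$ by quantifying the variables outside
$\beta_u$. A free variable of $\psi_v$ lies in $\beta_u$ and in a bag at or below
$v$, so it lies in $\beta_v$ as well. By induction, $\psi_v$ holds in $\fA$ under
$a_v$. By \eqref{eq:charts}, it also holds under $a_u$. Finally, a variable that
occurs in $\Gamma_v$ for two different children $v$ lies in $\beta_u$. So the
witnesses for the formulas $\psi_v$ concern disjoint sets of variables outside
$\beta_u$, and together they extend $a_u$ as claimed.
\end{proof}

\subsection{The bounds}\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:fc}]
By Lemmas~\ref{lem:truth} and~\ref{lem:query}, the $\tau$-reduct of $\fB_N$ is a
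finite model of $\varphi\wedge\neg q$. The signature $\sigma$ consists of
$O(|\varphi|)$ symbols of arity at most $w$, and at most $d\,4^h$ symbols of
arity at most $h$. Counting atoms over $w$ elements, we can choose $t$ with
\[
   \log_2t\;\le\;O(|\varphi|)\,w^w+d\,(4w)^h .
\]
Since $N\le h+3$ and $w\ge2$, Theorem~\ref{thm:main}(ii) gives
\[
   \log_2|B_N|\;\le\;w^N\bigl(\log_2t+w^{2N+2}\bigr)
   \;\le\;(|\varphi|+d)\,w^{O(w+h)} . \qedhere
\]
\end{proof}

To compare with~\cite{BGO14}, rename the variables of every disjunct to lie among
$x_1,\dots,x_h$, and delete repeated disjuncts. Each disjunct is then a word of
length at most $h$ over $|\tau|+h+O(1)$ letters, so
$d\le|\tau|^{O(h)}h^{O(h)}$. Our bound is therefore at most
\[
    2^{(|\varphi|+|\tau|^{O(h)})\,(wh)^{O(wh^2)}},
\]
which is the bound proved for \GF{} and \CGF{} in \cite[Section~4]{BGO14}. If all
symbols are unary, taking $w=2$ instead of $w=1$ affects only the constants.

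Two special cases are worth recording. The first follows from $d,h\le|q|$. It
improves the bound $2^{|\varphi|\,|q|^{c|q|^2}}$ of \cite[Theorem~1.2]{BGO14}.

\begin{cor}
For every signature there is a constant $c$ with the following property. If
$\varphi$ is a sentence of \GF{} over that signature, $q$ is a \UCQ{}, and
$\varphi\wedge\neg q$ is satisfiable, then $\varphi\wedge\neg q$ has a model with
at most $2^{|\varphi|\,2^{c|q|}}$ elements.
\end{cor}

The second is the small model property \cite[Theorem~1.7]{BGO14}. It is obtained
by taking for $q$ the empty disjunction.

\begin{cor}
Every satisfiable sentence $\varphi$ of \GF{} or \CGF{} has a model with at most
$2^{|\varphi|\,w^{O(w)}}$ elements, where $w$ is as in Theorem~\ref{thm:fc}.
\end{cor}

%======================================================================
\begin{thebibliography}{99}

\bibitem{AHL15}
Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta and H.~Wu.
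Large supports are required for well-supported Nash equilibria.
arXiv:1504.03602, 2015.

\bibitem{ABN98}
H.~Andr\'eka, J.~van Benthem and I.~N\'emeti.
Modal languages and bounded fragments of predicate logic.
\emph{Journal of Philosophical Logic} 27:217--274, 1998.

\bibitem{BGO14}
V.~B\'ar\'any, G.~Gottlob and M.~Otto.
Querying the guarded fragment.
\emph{Logical Methods in Computer Science} 10(2:3):1--35, 2014. arXiv:1309.5822.

\bibitem{Dec99}
R.~Dechter.
Bucket elimination: a unifying framework for reasoning.
\emph{Artificial Intelligence} 113:41--85, 1999.

\bibitem{Fiu26}
O.~Fiuk.
Random models and the guarded fragment.
arXiv:2601.05247, 2026. Conference version in \emph{Proc.\ STACS 2026}.

\bibitem{GM13}
T.~Gogacz and J.~Marcinkowski.
Converging to the chase -- a tool for finite controllability.
In \emph{Proc.\ LICS 2013}. Full version: arXiv:1204.3432.

\bibitem{Gr99b}
E.~Gr\"adel.
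Decision procedures for guarded logics.
In \emph{Proc.\ CADE-16}, 1999.

\bibitem{Gr99}
E.~Gr\"adel.
On the restraining power of guards.
\emph{Journal of Symbolic Logic} 64:1719--1742, 1999.

\bibitem{HN60}
F.~Harary and R.~Z.~Norman.
Some properties of line digraphs.
\emph{Rendiconti del Circolo Matematico di Palermo} 9:161--168, 1960.

\bibitem{Her95}
B.~Herwig.
Extending partial isomorphisms on finite structures.
\emph{Combinatorica} 15:365--371, 1995.

\bibitem{Hod02}
I.~Hodkinson.
Loosely guarded fragment of first-order logic has the finite model property.
\emph{Studia Logica} 70:205--240, 2002.

\bibitem{HO03}
I.~Hodkinson and M.~Otto.
Finite conformal hypergraph covers and Gaifman cliques in finite structures.
\emph{Bulletin of Symbolic Logic} 9:387--405, 2003.

\bibitem{JK84}
D.~S.~Johnson and A.~Klug.
Testing containment of conjunctive queries under functional and inclusion
dependencies.
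\emph{Journal of Computer and System Sciences} 28:167--189, 1984.

\bibitem{Ott12}
M.~Otto.
Highly acyclic groups, hypergraph covers, and the guarded fragment.
\emph{Journal of the ACM} 59(1), 2012.

\bibitem{PH23}
I.~Pratt-Hartmann.
\emph{Fragments of First-Order Logic}.
Oxford University Press, 2023.

\bibitem{Ros11}
R.~Rosati.
On the finite controllability of conjunctive query answering in databases under
open-world assumption.
\emph{Journal of Computer and System Sciences} 77:572--594, 2011.

\end{thebibliography}

\end{document}
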